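\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\wick}[1]{{:}\,#1\,{:}}

\begin{document}

\title{The relativistic KMS condition for all local observables\\ of the $P(\phi)_2$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}
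\maketitle

\begin{abstract}
We prove that the thermal state of the $P(\phi)_2$ model satisfies the relativistic KMS condition of Bros and Buchholz for all bounded local observables and all $n$-point functions. We determine exactly which imaginary translations are admissible, and show that the condition fails on the norm closure of the local observables. An example shows that it does not follow from the KMS condition and the general axioms.
\end{abstract}

\section{Introduction}

The KMS condition \cite{HHW} describes thermal equilibrium by analyticity in time. In a relativistic theory the energy dominates the momentum, and Bros and Buchholz \cite{BB} proposed that the correlation functions of local observables should be analytic in all space-time variables, in a tube over a double cone of height $\beta$. They derived this {\em relativistic KMS condition} from nuclearity and a hypothesis on boundary effects. As noted in \cite{JJM}, nuclearity has not been established for the models of constructive field theory. Hollands and Longo \cite{HL} verified the condition for completely rational conformal nets.

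The thermal $P(\phi)_2$ model was constructed in \cite{HK,GeJ1}. G\'erard and J\"akel \cite{GeJ2} proved the relativistic KMS condition for the two-point function of the field, and J\"akel and Robl \cite{JR} extended this to the Wightman $n$-point functions. These results concern polynomials in the field. The condition of Bros and Buchholz concerns bounded local operators, and to reach the local von Neumann algebras one needs an estimate in terms of the operator norm (see \cite{GL}). To our knowledge no such estimate was available for this model.

We prove one, for every polynomial bounded from below and every temperature. The relativistic KMS condition follows for all local observables and all $n$. We then ask whether more is true, and find that it is not, in three respects. First, the admissible imaginary translations are exactly the points of the closed double cone other than its two lateral corners. Second, the constant in the estimate must grow exponentially with the size of the region. So the condition as formulated in \cite[Definition 2.1]{GeJ2}, for all elements of the quasi-local $C^*$-algebra, is false. Third, there is a Poincar\'e covariant net with a locally normal, translation invariant, clustering KMS state that violates the condition even for local observables.

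In a periodic box, analyticity follows from the spectrum condition, as in \cite[Lemma 3.1]{BB}, but the bounds diverge with the volume. We avoid the limit by comparing the infinite volume state with the Gibbs state in {\em one} box of fixed size. The comparison is a reflection estimate of the kind familiar from \cite{FILS,GJ}, and uses H\o egh-Krohn's exchange of space and imaginary time \cite{HK}. It applies only to strictly local operators. We pass to complex translations with truncated Gaussians, as in the approximation theorem of Baouendi and Treves \cite{BT}.

\subsection{Content of the Paper}

Section \ref{s2} describes the model on the line and on a circle. Section \ref{s3} contains the reflection estimate. The main result, Theorem \ref{main}, is proved in Section \ref{s4}, and its optimality in Section \ref{s5}. Section \ref{s6} gives the counterexample and lists what remains open.

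\section{The $P(\phi)_2$ model at positive temperature}\label{s2}

\subsection{Preliminary Material}

For $a,p\in\rr^2$ we write $a\cdot p=a^0p^0-a^1p^1$, and $|a|$ for the Euclidean norm. We set
\[
e=(1,0),\quad d(y)=y^0-|y^1|,\quad V_+=\{y\mid d(y)>0\},\quad V_\beta=V_+\cap(\beta e-V_+).
\]
Let $\alpha_a$ denote the space-time translations of an algebra of observables.

\begin{definition}
A state $\omega$ satisfies the {\em relativistic KMS condition} on a subalgebra $\mathcal B$ if for all $A,B\in\mathcal B$ there is a function $F_{A,B}$, holomorphic in $\rr^2+iV_\beta$ and continuous at $\rr^2$ and $\rr^2+i\beta e$, such that
\[
F_{A,B}(a)=\omega(A\alpha_a(B)),\qquad F_{A,B}(a+i\beta e)=\omega(\alpha_a(B)A),\qquad a\in\rr^2 .
\]
\end{definition}

In \cite{BB}, $\mathcal B$ is the algebra of local observables.

\subsection{The model on the line}

Fix $m,\beta>0$ and a real polynomial $P$ bounded from below. Let $\varphi,\pi$ be the time-zero fields, with $[\varphi(f),\pi(g)]=i(f,g)$, and let
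\[
W(f,g)=\e^{i\varphi(f)}\e^{i\pi(g)} .
\]
Test functions are real unless stated otherwise. For a bounded open interval $I$, let $\cR(I)$ be the von Neumann algebra generated by the $W(f,g)$, $f,g\in C_0^\infty(I)$, in the Araki-Woods representation of the free field at inverse temperature $\beta$. The elements of $\bigcup_I\cR(I)$ are the {\em local observables}, and $\cA$ is the norm closure of this union.

We use the following results of \cite{GeJ1}. The interaction $\int_{-l}^l\wick{P(\varphi(x))}\,\dd x$ defines a dynamics $\tau^l$ and a KMS state $\omega_l$. As $l\to\infty$, $\tau^l$ converges to a dynamics $\tau$ with propagation speed at most one. Together with the space translations it defines $\alpha_a$. The states $\omega_l$ converge weak$^*$ on $\cA$ to a $(\tau,\beta)$-KMS state $\omega_\beta$, which is normal on each $\cR(I)$, translation invariant and spatially clustering.

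We let $\cA$ act in the GNS representation of $\omega_\beta$, with cyclic vector $\Omega$. There $\alpha_a(A)=\e^{ia\cdot K}A\e^{-ia\cdot K}$ with $K=(K^0,K^1)$ and $K\Omega=0$. Let $\mu_A$ be the spectral measure of $K$ in the vector $A\Omega$. The KMS condition gives
\begin{equation}\label{kms}
\dd\mu_{A^*}(-p)=\e^{-\beta p^0}\dd\mu_A(p),\qquad
\|\e^{-y\cdot K/2}A\Omega\|=\|\e^{-(\beta e-y)\cdot K/2}A^*\Omega\| .
\end{equation}
Such a norm is $+\infty$ when the vector is not in the domain.

\subsection{The model on a circle}

\paragraph{Wick ordering}
Let $S_L=\rr/L\mathbb Z$ and $S_\infty=\rr$. Let $C_{s,L}$ be the Green function of $-\Delta+m^2$ on $S_s\times S_L$. By the method of images, any two of these functions differ by a function that is smooth near the origin.

In every geometry we define Wick powers with the subtraction constants of $C_{\beta,\infty}$, which is the choice made in \cite{GeJ1,GeJ2}. Thus on $S_s\times S_L$, $\wick{P(\phi)}$ is the Wick ordering with respect to $C_{s,L}$ of the polynomial
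\[
P_{s,L}=\exp\bigl(\tfrac12\kappa_{s,L}\partial^2\bigr)P,\qquad \kappa_{s,L}=(C_{s,L}-C_{\beta,\infty})(0).
\]
For the Fock representation on $S_L$ one takes $s=\infty$.

\paragraph{The Hamiltonian}
Let $\nu=(D_x^2+m^2)^{1/2}$. On the Fock space over $S_L$, let $H_L^0=\dd\Gamma(\nu)$, let $P_L$ be the momentum, and put
\[
\tilde H_L=H_L^0+\int_{S_L}\wick{P(\varphi(x))}\,\dd x,\qquad E_L=\inf\sigma(\tilde H_L),\qquad H_L=\tilde H_L-E_L .
\]
The following facts are standard \cite{GJ,Si,HK,GeJ1}. The sum is essentially selfadjoint and bounded below, and $\e^{-sH_L}$ is of trace class for $s>0$. In the $Q$-space representation, the eigenvectors lie in every $L^p$, $p<\infty$, and the ground state is unique and strictly positive. Also
\begin{equation}\label{phib}
\|\varphi(h)(H_L+1)^{-1/2}\|\le C_L\|h\|_{L^2}.
\end{equation}
As in \cite{GeJ2,JR}, we use the theorem of Heifets and Osipov \cite{HO}:
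\begin{equation}\label{spec}
|P_L|\le H_L .
\end{equation}
With $K_L=(H_L,P_L)$ it gives $\eta\cdot K_L\ge d(\eta)H_L$ for all $\eta\in\rr^2$. We write
\[
\alpha^L_a=\operatorname{Ad}\e^{ia\cdot K_L},\qquad \rho_L(A)=\Tr(\e^{-\beta H_L}A)/\Tr\e^{-\beta H_L}.
\]

\paragraph{The reflection}
Let $\theta$ be the reflection $x\mapsto-x$. Composed with complex conjugation in $Q$-space, it gives an antiunitary operator commuting with $H_L$ and $P_L$. The antilinear automorphism $\Theta$ that it implements satisfies
\begin{equation}\label{theta}
\Theta(W(f,g))=W(-\theta f,\theta g),\qquad \Theta\circ\alpha^L_a=\alpha^L_{-a}\circ\Theta .
\end{equation}
From now on $L=2\ell$ and $\Lambda=(0,\ell)$. Let $\cR_L(\Lambda)$ be the von Neumann algebra generated on the circle by the $W(f,g)$, $f,g\in C_0^\infty(\Lambda)$. It commutes with $\Theta(\cR_L(\Lambda))$.

\begin{lemma}\label{iota}
There is a normal $*$-isomorphism $\iota\colon\cR(\Lambda)\to\cR_L(\Lambda)$ mapping each $W(f,g)$ to $W(f,g)$. If $A\in\cR(I)$ and ${\rm dist}(I,\rr\setminus\Lambda)>|a^0|+|a^1|$, then $\iota(\alpha_a(A))=\alpha_a^L(\iota(A))$.
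\end{lemma}

\begin{proof}
The two-point functions of $\varphi,\pi$ in the Araki-Woods vector and in the Fock vacuum of the circle are given by $C_{\beta,\infty}$, $C_{\infty,L}$ and their time derivatives at time zero. On data supported in $\Lambda$ both define the topology of $H^{-1/2}\oplus H^{1/2}$. Their difference has a kernel that is smooth near $\overline\Lambda\times\overline\Lambda$, so it is of trace class. Quasi-free states with these two properties are quasi-equivalent, by \cite{AY} and the inequality $\|S^{1/2}-T^{1/2}\|_2^2\le\|S-T\|_1$ of \cite{PS}. Both vectors are separating for the local algebras, by the KMS and the Reeh-Schlieder property respectively. Hence $\iota$ exists.

As long as supports stay in $\Lambda$, $\iota$ intertwines the space translations and the free dynamics $\tau^\circ$, because it does so on Weyl operators. Let $t=a^0$. Choose an interval $J$ with $\overline I+[-|t|,|t|]\subset J$ and $\overline J\subset\Lambda$, and put $V_J=\int_J\wick{P(\varphi(x))}\,\dd x$. Then $\iota(\e^{isV_J})=\e^{isV_J}$, since both sides are strong limits of the same functions of mollified fields. In both models, Trotter's formula and finite propagation speed give (see \cite[Section 6]{GeJ1})
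\[
\tau_t(A)=\mbox{s-}\lim_{k\to\infty}\bigl(\tau^\circ_{t/k}\circ\operatorname{Ad}\e^{itV_J/k}\bigr)^k(A).
\]
The claim follows because $\iota$ is normal.
\end{proof}

We omit $\iota$ from the notation from now on.

\section{Euclidean approach}\label{s3}

\subsection{The partition function}

Let $\dd\phi_{s,L}$ be the Gaussian measure with covariance $C_{s,L}$. For a bounded rectangle $B\subset S_s\times S_L$ put $\cI(B)=\int_B\wick{P(\phi)}$. By Nelson's estimate, $\e^{-\cI(B)}$ lies in every $L^p$, $p<\infty$. Let $Z^0(s,L)=\Tr\e^{-sH_L^0}$. The Feynman-Kac-Nelson (FKN) formula, read in the two directions of the torus, gives \cite{HK}
\begin{equation}\label{nelson}
\frac{\Tr\e^{-s\tilde H_L}}{Z^0(s,L)}=\int\e^{-\cI(S_s\times S_L)}\dd\phi_{s,L}=\frac{\Tr\e^{-L\tilde H_s}}{Z^0(L,s)} .
\end{equation}

\begin{lemma}\label{trace}
For each $s>0$ there is $c_s$ such that $\Tr\e^{-sH_L}\le\e^{c_sL}$ for all $L\ge\beta$.
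\end{lemma}

\begin{proof}
By (\ref{nelson}) and $Z^0(L,s)\ge1$,
\[
\Tr\e^{-sH_L}\le\e^{sE_L}\,Z^0(s,L)\,\e^{-LE_s}\,\Tr\e^{-\beta H_s}.
\]
Testing with the Fock vacuum gives $E_L\le L\,P_{\infty,L}(0)$, and $P_{\infty,L}(0)$ is bounded for $L\ge\beta$. Finally
\[
\log Z^0(s,L)=-\sum_{p\in2\pi\mathbb Z/L}\log\bigl(1-\e^{-s\sqrt{p^2+m^2}}\bigr)=O(L).\qedhere
\]
\end{proof}

\subsection{Weyl operators as random variables}

We need a Euclidean formula for $W(f,g)$ that includes the momentum. Consider the two cases
\[
(L,B,\omega)=(\infty,[-l,l],\omega_l)\qquad\mbox{and}\qquad(L,B,\omega)=(L,S_L,\rho_L).
\]
Let $\mu$ be the probability measure proportional to $\e^{-\cI(S_\beta\times B)}\dd\phi_{\beta,L}$.

Fix a smooth function $\chi$ on $[0,\beta/2]$, equal to $1$ near $0$ and to $0$ near $\beta/2$. On the slab $\Pi=[0,\beta/2]\times S_L$ put $\gamma(s,x)=\chi(s)g(x)$ and $j=(-\Delta+m^2)\gamma$, and extend both by zero. Define
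\[
\Phi_{f,g}=\exp\Bigl(i\phi(0,f)-\phi(j)-\tfrac12(\gamma,j)-\int_\Pi\bigl(\wick{P(\phi+\gamma)}-\wick{P(\phi)}\bigr)\Bigr),
\]
where $\phi(0,f)$ is the sharp-time field.

\begin{lemma}\label{weyl}
If $f,g$ are smooth and supported in $B$, then $\omega(W(f,g))=\int\Phi_{f,g}\,\dd\mu$.
\end{lemma}

\begin{proof}
Write $C=C_{\beta,L}$, and let $R$ be the reflection $s\mapsto-s$. Let $\Omega^\circ$ and $\cL$ be the Araki-Woods vector and the Liouvillean of the free field on $S_L$. We recall the reconstruction theorem \cite{KL,GeJ1}. There is a contraction $\cV$ from the $L^2$ functions of the field in $\Pi$ to the Araki-Woods Fock space such that
\[
(\cV F',\cV F)=\int\overline{RF'}\,F\,\dd\phi_{\beta,L},\qquad \e^{i\varphi(f)}\cV F=\cV(\e^{i\phi(0,f)}F).
\]
For $u$ smooth on $\Pi$ with compact support,
\[
\cV\e^{\phi(u)}=\e^{C(u,u)/2}\e^{a^*(\xi_u)}\Omega^\circ,\qquad \xi_u=\int_0^{\beta/2}\e^{-s\cL}\varphi(u(s,\cdot))\Omega^\circ\,\dd s,
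\]
and $(\xi_{u'},\xi_u)=C(Ru',u)$. The state $\omega$ is the normalized vector state of $\cV G$, where $G=\e^{-\cI([0,\beta/2]\times B)}$. It therefore suffices to prove, and then apply to $F=G$, the formula
\begin{equation}\label{shift}
\e^{i\pi(g)}\cV F=\cV\bigl(\e^{-\phi(j)-(\gamma,j)/2}F(\phi+\gamma)\bigr),\qquad F\in L^4 .
\end{equation}

The even extension $\gamma+R\gamma$ is smooth and satisfies $(-\Delta+m^2)(\gamma+R\gamma)=j+Rj$. By the Cameron-Martin formula and H\"older's inequality, both sides of (\ref{shift}) are continuous in $F\in L^4$. So we may take $F=\e^{\phi(u)}$. The same equation gives
\begin{equation}\label{green}
(\xi_j,\xi_u)=C(Rj,u)=(\gamma,u)-C(j,u).
\end{equation}
Since $\cL^2\varphi(g)\Omega^\circ=\varphi(\nu^2g)\Omega^\circ$, two integrations by parts give $\xi_j=\cL\varphi(g)\Omega^\circ=-i\pi(g)\Omega^\circ$. Thus $i\pi(g)=a(\xi_j)-a^*(\xi_j)$, and
\[
\e^{i\pi(g)}\cV\e^{\phi(u)}=\exp\Bigl(\tfrac12C(u,u)-\tfrac12\|\xi_j\|^2+(\xi_j,\xi_u)\Bigr)\e^{a^*(\xi_u-\xi_j)}\Omega^\circ .
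\]
By (\ref{green}), for $u$ and for $j$, the exponent equals $\frac12C(u-j,u-j)+(\gamma,u)-\frac12(\gamma,j)$. This is (\ref{shift}) for $F=\e^{\phi(u)}$.
\end{proof}

\subsection{The reflection estimate}

\begin{proposition}\label{refl}
Let $L=2\ell\ge\beta$ and $Z=\Tr\e^{-\beta H_\beta}$. Then
\[
|\omega_\beta(X)|^2\le Z\,\rho_L\bigl(X\,\Theta(X)\bigr)\qquad\mbox{for all }X\in\cR(\Lambda).
\]
\end{proposition}

\begin{proof}
By Kaplansky's theorem and normality, we may assume that $X$ is a finite sum $\sum_kc_kW(f_k,g_k)$. Put $\Phi=\sum_kc_k\Phi_{f_k,g_k}$. This is a function of the field in the strip $\Sigma=S_\beta\times[0,\ell]$. By our convention on Wick ordering, it is given by the same expression on the cylinder and on the torus. In both cases $\Phi\e^{-\cI(\Sigma)}$ lies in every $L^p$, $p<\infty$.

Both $W$ and $\Phi$ are multiplicative in data with disjoint supports, and $\theta\overline{\Phi_{f,g}}=\Phi_{-\theta f,\theta g}$. So (\ref{theta}) and Lemma \ref{weyl} give
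\[
\omega_l(X)=\int\Phi\,\dd\mu\quad\mbox{on the cylinder }(l>\ell),\qquad
\rho_L(X\Theta(X))=\int\Phi\;\theta\overline\Phi\,\dd\mu\quad\mbox{on the torus}.
\]

Now regard $x$ as time. Under $\dd\phi_{\beta,\infty}$, the fields $\phi_x=\phi(\cdot,x)$ form a stationary Markov process. Its state space is the $Q$-space $(Q,\dd q)$ of the circle $S_\beta$, and its transition density $p_x(q,q')$ is the kernel of $\e^{-xH^0_\beta}$. Under $\dd\phi_{\beta,L}$, the pair $(\phi_0,\phi_\ell)$ has the law
\[
Z^0(L,\beta)^{-1}p_\ell(q,q')^2\,\dd q\,\dd q' .
\]
Given this pair, the fields in $\Sigma$ and in $\theta\Sigma$ are independent. Each has, up to reflection, the same conditional law as the field in $\Sigma$ on the cylinder. (In each Fourier mode on $S_\beta$, these are the usual properties of the Ornstein-Uhlenbeck process and its periodic version.)

Let $T$ be the operator on $L^2(Q)$ with kernel
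\[
T(q,q')=p_\ell(q,q')\;\mathbb E\bigl[\Phi\,\e^{-\cI(\Sigma)}\bigm|\phi_0=q,\ \phi_\ell=q'\bigr].
\]
On the torus we obtain, using (\ref{nelson}),
\[
\iint|T(q,q')|^2\dd q\,\dd q'=Z^0(L,\beta)\int\Phi\;\theta\overline\Phi\;\e^{-\cI(S_\beta\times S_L)}\dd\phi_{\beta,L}
=\Tr(\e^{-L\tilde H_\beta})\,\rho_L(X\Theta(X)).
\]
On the cylinder, the Markov property and the FKN formula give
\[
\omega_l(X)=\frac{(\e^{-l\tilde H_\beta}1,\;T\,\e^{-(l-\ell)\tilde H_\beta}1)}{(1,\e^{-2l\tilde H_\beta}1)} .
\]
The vector $1$ is not orthogonal to the ground state. Letting $l\to\infty$ we get $|\omega_\beta(X)|\le\e^{\ell E_\beta}\|T\|$. The operator norm is at most the Hilbert-Schmidt norm, so
\[
|\omega_\beta(X)|^2\le\Tr(\e^{-LH_\beta})\,\rho_L(X\Theta(X)).
\]
Finally $\Tr\e^{-LH_\beta}\le Z$, since $L\ge\beta$.
\end{proof}

\section{The relativistic KMS condition}\label{s4}

\subsection{Correlation functions of local observables}

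Let $n\ge2$. For $z\in(\cc^2)^n$ write $z_j=a_j+iy_j$ and
\[
\eta_j=y_{j+1}-y_j\quad(j<n),\qquad \eta_n=\beta e+y_1-y_n,\qquad \delta(z)=\max_jd(\eta_j).
\]
We define
\[
\cT_n=\{z\mid\eta_1,\dots,\eta_n\in V_+\},\qquad \cT_n^+=\{z\in\overline{\cT_n}\mid\delta(z)>0\}.
\]
The set $\cT_n^+$ is convex and contains the real points. For $n=2$ it is described by $y_2-y_1\in V_\beta^+$, where
\[
V_\beta^+=\overline{V_\beta}\setminus\{(\beta/2,\pm\beta/2)\}.
\]

\begin{theorem}\label{main}
Let $A_1,\dots,A_n\in\cR(I)$.

i) The function $F(a)=\omega_\beta(\alpha_{a_1}(A_1)\cdots\alpha_{a_n}(A_n))$ has a unique extension that is continuous on $\cT_n^+$ and holomorphic in $\cT_n$. It satisfies
\[
F(a_1,\dots,a_{n-1},a_n+i\beta e)=\omega_\beta\bigl(\alpha_{a_n}(A_n)\,\alpha_{a_1}(A_1)\cdots\alpha_{a_{n-1}}(A_{n-1})\bigr).
\]

ii) For each $\delta_0>0$ there is $c=c(\delta_0,\beta,m,P)$ such that, for $z\in\cT_n^+$ with $\delta(z)\ge\delta_0$,
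\[
|F(z)|\le\exp\Bigl(c\bigl(|I|+\max_j|a_j-a_1|+\sqrt n\bigr)\Bigr)\prod_j\|A_j\| .
\]

iii) If $y\in\overline{V_\beta}$ and $\max(d(y),d(\beta e-y))\ge\delta_0$, then for all $A,B\in\cR(I)$ and $a\in\rr^2$,
\[
\|\e^{-y\cdot K/2}A\Omega\|^2\le\e^{c(|I|+2)}\|A\|^2,\qquad |F_{A,B}(a+iy)|\le\e^{c(|I|+2)}\|A\|\,\|B\| .
\]
In particular, $\omega_\beta$ satisfies the relativistic KMS condition on the algebra of local observables.
\end{theorem}

\subsection{Proof of Thm.\ \ref{main}}

\paragraph{Gaussian regularization}
For $\zeta\in\cc^{2n}$ let $g_\sigma(\zeta)=(2\pi\sigma^2)^{-n}\exp(-\sum_k\zeta_k^2/2\sigma^2)$. The function
\[
F_\sigma(z)=\int_{\rr^{2n}}g_\sigma(b-z)F(b)\,\dd b
\]
is entire, and $F_\sigma\to F$ at real points as $\sigma\to0$. It is invariant under a common real translation of the $z_j$, hence under a common complex one. So we may take $z_1=0$. Then every $y_j$ lies in $\overline{V_\beta}$, and $|y|^2\le n\beta^2$.

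Fix a compact convex set $\mathcal K\subset\cT_n^+\cap\{z_1=0\}$, and $M$ with $|a_j^0|+|a_j^1|\le M$ on $\mathcal K$. Put
\begin{equation}\label{ell}
\ell=|I|+2M+8\sqrt n\,\beta,\qquad L=2\ell,
\end{equation}
and translate $I$ to the middle of $\Lambda=(0,\ell)$. Let $I'=I+(-\beta,\beta)$. For $A_1,\dots,A_n\in\cR(I')$ define, on the circle,
\[
B_j=\alpha^L_{a_j}(A_j)\,\Theta\bigl(\alpha^L_{a_j}(A_j)\bigr),\qquad
G(z)=\frac{\Tr\bigl(B_1\e^{-\eta_1\cdot K_L}\cdots B_n\e^{-\eta_n\cdot K_L}\bigr)}{\Tr\e^{-\beta H_L}} .
\]
By (\ref{spec}), each factor $\e^{-\eta_j\cdot K_L}$ is a contraction, and one of them is dominated by $\e^{-\delta(z)H_L}$. The denominator is at least $1$. Hence
\begin{equation}\label{Gb}
|G(z)|\le\Tr(\e^{-\delta(z)H_L})\prod_j\|A_j\|^2 .
\end{equation}
We also note a continuity property.
\begin{quote}
(C) If the operators $A_j$ on the circle converge strongly and boundedly, then $G$ converges uniformly on $\mathcal K$.
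\end{quote}
Indeed, along a convergent sequence in $\mathcal K$, all factors under the trace converge strongly and boundedly. One factor $\e^{-\eta_j\cdot K_L}$ converges in trace norm.

\begin{lemma}\label{key}
Let $A_1,\dots,A_n\in\cR(I')$. As $\sigma\to0$, uniformly for $z\in\mathcal K$,
\[
|F_\sigma(z)|^2\le Z\,|G(z)|+o(1).
\]
\end{lemma}

\begin{proof}
Let $\mathcal O=\{b\in\rr^{2n}\mid|b-a|\le2\sqrt n\,\beta\}$ and
\[
X=\int_{\mathcal O}g_\sigma(b-z)\,\alpha_{b_1}(A_1)\cdots\alpha_{b_n}(A_n)\,\dd b .
\]
For $b\in\mathcal O$ we have $|b_j^0|+|b_j^1|<M+3\sqrt n\,\beta\le{\rm dist}(I',\rr\setminus\Lambda)$. So $X\in\cR(\Lambda)$, and by Lemma \ref{iota} it is given on the circle by the same formula with $\alpha^L$.

We have $|g_\sigma(b-z)|=\e^{|y|^2/2\sigma^2}g_\sigma(b-a)$. A standard Gaussian vector in $\rr^{2n}$ has length greater than $t$ with probability at most $4^n\e^{-3t^2/8}$. Therefore
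\begin{equation}\label{tail}
\int|g_\sigma(b-z)|\,\dd b\le\e^{n\beta^2/2\sigma^2},\qquad
\int_{\mathcal O^c}|g_\sigma(b-z)|\,\dd b\le4^n\e^{-n\beta^2/\sigma^2}.
\end{equation}
In particular $\omega_\beta(X)=F_\sigma(z)+o(1)$.

Since $\cR_L(\Lambda)$ commutes with its reflection, we can interleave the factors of $X$ and $\Theta(X)$:
\[
\rho_L(X\Theta(X))=\int_{\mathcal O\times\mathcal O}g_\sigma(b-z)\,\overline{g_\sigma(b'-z)}\;
\rho_L\Bigl(\prod_{j=1}^n\alpha^L_{b_j}(A_j)\,\Theta\bigl(\alpha^L_{b'_j}(A_j)\bigr)\Bigr)\dd b\,\dd b' .
\]
The last factor is defined and bounded for all $b,b'$. By (\ref{tail}), extending the integral to $\rr^{2n}\times\rr^{2n}$ changes it by $O(\e^{-n\beta^2/2\sigma^2})$.

Let $A_j^\sigma$ be the average of $\alpha^L_b(A_j)$ against the Gaussian of width $\sigma$ on $\rr^2$. It is entire for $\alpha^L$. Let $B_j^\sigma$ and $G_\sigma$ be formed from the $A_j^\sigma$ as above. On entire elements, (\ref{theta}) gives $\Theta\circ\alpha^L_{iy}=\alpha^L_{iy}\circ\Theta$. Thus an observable and its mirror image receive the {\em same} imaginary translation, and the extended integral equals
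\[
\rho_L\Bigl(\prod_{j}\alpha^L_{z_j}(A_j^\sigma)\,\Theta\bigl(\alpha^L_{z_j}(A_j^\sigma)\bigr)\Bigr)
=\rho_L\Bigl(\prod_j\alpha^L_{iy_j}(B_j^\sigma)\Bigr)=G_\sigma(z).
\]
The last step uses $\e^{-\eta\cdot K_L}B=\alpha^L_{i\eta}(B)\e^{-\eta\cdot K_L}$, valid for $B$ entire and $\eta\in\overline{V_+}$, together with $y_1=0$ and $\sum_j\eta_j=\beta e$. By (C), $G_\sigma\to G$ uniformly on $\mathcal K$. Now apply Proposition \ref{refl} to $X$.
\end{proof}

\paragraph{Smooth observables}
Call $A$ {\em smooth} if $A=\int\chi(b)\alpha_b(A')\,\dd b$ with $A'\in\cR(I)$ and $\chi\in C_0^\infty(\{|b|<\beta/2\})$. Then $A\in\cR(I')$. If all $A_j$ are smooth, each first derivative of $F_\sigma$ is a function of the same kind, with one $\chi$ replaced by a derivative. By Lemma \ref{key} and (\ref{Gb}), the $F_\sigma$ with $\sigma$ small are uniformly bounded and uniformly Lipschitz on $\mathcal K$.

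By the Arzel\`a-Ascoli theorem, a subsequence converges locally uniformly on $\cT_n^+$. The limit is continuous, is holomorphic in $\cT_n$, and equals $F$ at real points. These properties determine it, as one sees by restricting to the complex lines $a+\zeta y$. It satisfies
\begin{equation}\label{FG}
|F(z)|^2\le Z\,|G(z)|,\qquad z\in\mathcal K .
\end{equation}

\paragraph{General observables}
Let $A_j\in\cR(I)$. Choose smooth $A_j^{(k)}$ with $\|A_j^{(k)}\|\le\|A_j\|$ and $A_j^{(k)}\to A_j$ strongly, and let $F^{(k)}$ be the corresponding functions. The difference $F^{(k)}-F^{(k')}$ is a telescoping sum of $n$ correlation functions. Each has one entry $A_j^{(k)}-A_j^{(k')}$, which is smooth and tends strongly to $0$ as $k,k'\to\infty$. By (\ref{FG}) and (C), $F^{(k)}$ is uniformly Cauchy on $\mathcal K$. Its limit is the required extension, and it again satisfies (\ref{FG}).

The function $\zeta\mapsto F(a_1,\dots,a_n+\zeta e)$ is continuous for $0\le\Im\zeta\le\beta$. It is holomorphic inside the strip, as a locally uniform limit of such functions. The ordinary KMS condition identifies its values at $\Im\zeta=\beta$. This proves {\it i)}. Part {\it ii)} follows from (\ref{FG}) with $\mathcal K=\{z\}$, (\ref{Gb}), Lemma \ref{trace} and (\ref{ell}).

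For {\it iii)}, take $(A_1,A_2)=(A^*,A)$ and $M=0$. Then
\[
F_\sigma(0,iy)=\int\e^{-y\cdot p-\sigma^2|p|^2}\dd\mu_A(p).
\]
Lemma \ref{key} and monotone convergence give the first bound. The second follows from
\[
F_{A,B}(a+iy)=(\e^{-y\cdot K/2}A^*\Omega,\;\e^{ia\cdot K}\e^{-y\cdot K/2}B\Omega).\eqno\Box
\]

\subsection{Wightman functions}

Let $\mu_\infty$ be the Euclidean measure of $\omega_\beta$. Its sharp-time fields lie in every $L^p$, $p<\infty$ \cite{GeJ1}.

\begin{corollary}\label{wight}
The Schwinger function $\int\prod_j\phi(s_j,x_j)\,\dd\mu_\infty$, $s_1<\dots<s_n<s_1+\beta$, is the restriction to the points $z_j=(is_j,x_j)$ of a function holomorphic in $\cT_n$.
\end{corollary}

\begin{proof}
Let $h_j\in C_0^\infty(I)$, $t_k(\lambda)=\lambda1_{\{|\lambda|\le k\}}$ and $A_j=t_k(\varphi(h_j))$. On a compact subset of $\cT_n$ we have $d(\eta_j)\ge3\epsilon$ for all $j$ and some $\epsilon>0$. By (\ref{phib}),
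\[
\|\e^{-\epsilon H_L}B_j\e^{-\epsilon H_L}\|\le\|A_j\e^{-\epsilon H_L}\|^2\le C\|h_j\|_{L^2}^2 .
\]
So (\ref{FG}) gives $|F|\le C\prod_j\|h_j\|_{L^2}$ there, uniformly in $k$. At the points $(is_j,x_j)$, $F$ equals $\int\prod_jt_k(\phi(s_j,h_j(\cdot-x_j)))\,\dd\mu_\infty$, which converges as $k\to\infty$. These points form a set of uniqueness, so by Vitali's theorem $F$ converges in $\cT_n$. The limit is multilinear in the $h_j$ and extends to $h_j\in L^2(I)$. To remove the smearing, write the Dirac distribution as $h'+\tilde h$ with $h,\tilde h\in L^2$ of compact support.
\end{proof}

\begin{remark}\rm
For $n=2$ this is the analyticity proved in \cite{GeJ2}. The domain of \cite{JR} is the part of $\cT_n$ where $\sum_{j<n}(\eta_j^0+|\eta_j^1|)<\beta$, which is smaller for $n\ge3$. For fields, one could also reach $\cT_n$ from that domain by cyclic permutations and Bochner's tube theorem. The new point is Theorem \ref{main}.
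\end{remark}

\section{Optimality}\label{s5}

\subsection{The admissible imaginary translations}

We use a local version of the $\beta$-boundedness of Guido and Longo \cite{GL}. Set
\[
N_I(y)=\sup\bigl\{\|\e^{-y\cdot K/2}A\Omega\|^2\bigm|A\in\cR(I),\ \|A\|\le1\bigr\}.
\]
Two general facts explain its role (see \cite[Section 1.1]{GL}).

First, $A\mapsto\|\e^{-y\cdot K/2}A\Omega\|$ is a lower semicontinuous seminorm with values in $[0,\infty]$. By the uniform boundedness principle, on a $C^*$-algebra it is either bounded on the unit ball or infinite on a dense $G_\delta$ set.

Second, suppose that $t\mapsto\omega_\beta(A^*\alpha_{ty}(A))$ extends continuously to $0\le\Im t\le1$ and holomorphically to the interior. Then $\|\e^{-y\cdot K/2}A\Omega\|<\infty$.

\begin{theorem}\label{sharp}
i) For every $I$, $N_I(y)<\infty$ if and only if $y\in V_\beta^+$.

ii) Let $y\in V_\beta^+$. If $y^1=0$, then $N_I(y)=1$. If $y^1\ne0$, there are $c_1,c_2>0$ such that $\e^{c_1|I|}\le N_I(y)\le\e^{c_2|I|}$ for all large $|I|$.

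iii) For all $A$ in a dense $G_\delta$ subset of $\cA$, one has $\|\e^{-y\cdot K/2}A\Omega\|=\infty$ for every $y$ with $y^1\neq0$. Hence $\omega_\beta$ does not satisfy the relativistic KMS condition on $\cA$, even if $e$ is replaced by another timelike unit vector.
\end{theorem}

Taking all but two of the $A_j$ equal to $1$, we see from {\it i)} that $\cT_n$ cannot be replaced by a larger convex tube in Theorem \ref{main}. The proof of {\it ii)} rests on the fact that an equilibrium state is not passive \cite{PW} for a moving observer; compare \cite{GL,Ku}.

\subsection{Proof of Thm.\ \ref{sharp}}

Put $e_\pm=(1,\pm1)$, $K_\pm=e_\pm\cdot K/2$ and $y_\pm=y^0\pm y^1$. Then $K^0=K_++K_-$ and $y\cdot K=y_+K_++y_-K_-$, and $\overline{V_\beta}$ is the square $0\le y_\pm\le\beta$.

\paragraph{Modes of high frequency}
We construct local operators that absorb one very fast quantum.

\begin{lemma}\label{modes}
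There are $Y_k^\pm\in\cR(I)$ of norm at most one such that, strongly as $k\to\infty$,
\[
Y_k^\pm\to0,\qquad Y_k^\pm Y_k^{\pm*}\to1,\qquad \alpha_{se_\pm}(Y_k^{\pm*})-Y_k^{\pm*}\to0\quad(s\in\rr).
\]
\end{lemma}

\begin{proof}
We treat the sign $+$; the other case is its mirror image. Let $J(w)=\pi(w)+\varphi(w')$, so that $[J(w_1),J(w_2)]=2i(w_1',w_2)$. Take $h\in C_0^\infty(I)$ with $\|h\|_{L^2}=1$, and put
\[
q_k=c_kk^{-1/2}J(h\sin kx),\qquad p_k=c_kk^{-1/2}J(h\cos kx).
\]
For large $k$ we can choose $c_k\to1$ so that $[q_k,p_k]=i$. Let $Y_k^+=|0\rangle\langle1|$ be the transition between the two lowest levels of this oscillator. Then
\[
Y_k^+=\int\kappa(\lambda)\,\e^{i(\lambda_1q_k+\lambda_2p_k)}\dd\lambda
\]
with a Schwartz function $\kappa$ independent of $k$.

In the Araki-Woods vector, $J(w)^2$ has expectation $\frac12(w,\nu\tau w)+\frac12(w',\nu^{-1}\tau w')$, where $\tau=\coth(\beta\nu/2)$. So the expectations of $q_k^2$ and $p_k^2$ tend to $\frac12$, and that of the number operator $(q_k^2+p_k^2-1)/2$ tends to $0$. Since this vector is separating, the projection onto the lowest level tends strongly to $1$. This gives the first two limits.

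For the third, by dominated convergence it suffices to show the following. If $W=\e^{iJ(w)}$ with $w\in C_0^\infty(I)$ and $\|w\|_\infty\to0$, then $\alpha_{se_+}(W^*)-W^*\to0$ strongly. By Lemma \ref{iota} we may work on a large circle. There
\[
\hat K:=e_+\cdot K_L=\int\wick{\tfrac12(\pi+\partial_x\varphi)^2+\hat P(\varphi)}\,\dd x+{\rm const},\qquad \hat P(\lambda)=P(\lambda)+\tfrac12m^2\lambda^2 .
\]
Conjugation by $W$ sends $\varphi$ to $\varphi+w$ and $\pi$ to $\pi-w'$, so it fixes $\pi+\partial_x\varphi$. Hence
\[
W\hat KW^*=\hat K+\Delta_w,\qquad \Delta_w=\sum_{r\ge1}\frac1{r!}\int w^r\wick{\hat P^{(r)}(\varphi)}\,\dd x,
\]
on the $W$-invariant domain $\cD(H_L^0)\cap\bigcap_{p<\infty}L^p$. Moreover $\Delta_w\to0$ in $L^4$.

A joint eigenvector $\psi$ of $H_L$ and $P_L$ lies in this domain: it lies in every $L^p$, and the eigenvalue equation then shows that $H_L^0\psi\in L^2$. If $\hat K\psi=\lambda\psi$, then
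\[
\|(\alpha^L_{se_+}(W^*)-W^*)\psi\|=\|(\e^{is(\hat K-\lambda)}-1)W^*\psi\|\le|s|\,\|\Delta_w\psi\|\to0 .
\]
These eigenvectors are total, which completes the proof.
\end{proof}

For any vector $\psi$, the lemma gives
\[
(Y_k^{\pm*}\psi,\;\e^{isK_\pm}Y_k^{\pm*}\psi)\to(\psi,\e^{isK_\pm}\psi),\qquad s\in\rr .
\]
By L\'evy's continuity theorem, the spectral measure of $K_\pm$ in $Y_k^{\pm*}\psi$ converges weakly to that in $\psi$. In particular
\begin{equation}\label{fatou}
\liminf_k\|\e^{-\beta K_\pm/2}Y_k^{\pm*}\psi\|\ge\|\e^{-\beta K_\pm/2}\psi\| .
\end{equation}

\paragraph{Outside the double cone}
The ``if'' part of {\it i)} is Theorem \ref{main}. For the converse, note that $N_I(y)=N_I(\beta e-y)$ by (\ref{kms}). So if $y\notin\overline{V_\beta}$ we may assume $y_-<0$ or $y_+<0$, say $y_-<0$.

The vectors $Y_k^{+*}\Omega$ have norms tending to $1$, and in these vectors $K_+\to0$ in probability. By (\ref{kms}),
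\[
\|\e^{-\beta K^0/2}Y_k^{+*}\Omega\|=\|Y_k^+\Omega\|\to0,
\]
so $K^0\to+\infty$ in probability. Hence $K_-\to+\infty$ and $y\cdot K\to-\infty$ in probability, and $N_I(y)=\infty$.

\paragraph{The corners}
By the same symmetry it suffices to treat $y\cdot K=\beta K_+$. By (\ref{fatou}) and (\ref{kms}),
\[
\liminf_k\|\e^{-\beta K_+/2}Y_k^{+*}Y_j^-\Omega\|\ge\|\e^{-\beta K_+/2}Y_j^-\Omega\|=\|\e^{-\beta K_-/2}Y_j^{-*}\Omega\| .
\]
By (\ref{fatou}) again, the right side has lower limit at least $1$ as $j\to\infty$. So there are $k(j)\ge j$ such that $X_j=Y_{k(j)}^{+*}Y_j^-$ satisfies
\[
\liminf_j\|\e^{-\beta K_+/2}X_j\Omega\|\ge1 .
\]
On the other hand, $X_j\to0$ and $X_j^*\to0$ strongly.

Suppose $N_I(y)<\infty$. Then $X\mapsto\e^{-\beta K_+/2}X\Omega$ is continuous from the $\sigma$-weak topology of $\cR(I)$ to the weak topology, and hence from the Mackey topology to the norm topology. On bounded sets the Mackey topology is the $\sigma$-strong$^*$ topology \cite[Theorem III.5.7]{Ta}. This is a contradiction, and {\it i)} is proved.

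\paragraph{Growth with the volume}
For $y^1=0$, {\it ii)} follows from (\ref{kms}) and H\"older's inequality. The upper bound is in Theorem \ref{main}. It remains to prove the lower bound for $y^1\ne0$.

The joint spectrum $S$ of $K$ is symmetric by (\ref{kms}). It is also closed under addition. Indeed, a point of $S$ is detected by operators
\[
C=\int f(a)\alpha_a(C_0)\,\dd a,\qquad C\Omega\neq0,
\]
with $C_0$ local and $\hat f\in C_0^\infty$ supported near that point. For two such operators, $\|C_1\alpha_{(0,x)}(C_2)\Omega\|\to\|C_1\Omega\|\,\|C_2\Omega\|$ as $x\to\infty$, by locality and clustering.

The vectors $Y_k^{\pm*}\Omega$ show that $S$ contains two linearly independent points. So $S$ contains a lattice. It therefore meets the nonempty open cone $\{p\mid p^0>0,\ y\cdot p<0\}$.

Take $C$ as above with $\mu_C$ supported in this cone, and let $B=C+C^*$. By (\ref{kms}),
\[
(B\Omega,\,y\cdot K\,B\Omega)=\int y\cdot p\,(1-\e^{-\beta p^0})\,\dd\mu_C(p)<0 .
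\]
Approximating $f$ by functions in $C_0^\infty$, we obtain the same inequality for a selfadjoint local $B$ on which $\alpha$ acts smoothly in norm. Let $\partial$ be the derivation $[y\cdot K,\cdot\,]$ and $U=\e^{isB}$. For small $s\neq0$,
\[
\omega_\beta(U^*\partial U)=s^2(B\Omega,\,y\cdot K\,B\Omega)+O(s^3)=:-\epsilon<0 .
\]
Let $A=\prod_{k=1}^N\alpha_{(0,kD)}(U)$, with $D$ larger than the length of an interval in which $U$ and $\partial U$ are localized. Then $A$ is unitary, and by locality $(A\Omega,\,y\cdot K\,A\Omega)=-N\epsilon$. Jensen's inequality gives $\|\e^{-y\cdot K/2}A\Omega\|^2\ge\e^{N\epsilon}$. Since $A$ is localized in an interval of length $ND$, {\it ii)} follows.

\paragraph{The norm closure}
By {\it i)} and {\it ii)}, $\sup_IN_I(y)=\infty$ whenever $y^1\ne0$. By Baire's theorem, there is a dense $G_\delta$ set of $A\in\cA$ such that $\|\e^{-y\cdot K/2}A\Omega\|=\infty$ for all rational $y$ with $y^1\neq0$. For given $A$, the set of $y$ where this norm is finite is convex and contains $0$ and $\beta e$. If it contained a point with $y^1\ne0$, it would contain a rational one. This proves {\it iii)}. \hfill$\Box$

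\section{Outlook}\label{s6}

Our proof uses a reflection that conjugates charges. The next result shows that some input beyond the KMS condition and the general axioms is needed.

\begin{proposition}
There is a Poincar\'e covariant local net on two-dimensional Minkowski space, with positive energy, a unique vacuum and a mass gap, which has a $\beta$-KMS state with the following properties. The state is locally normal, translation invariant and spatially clustering, but $N_I(y)=\infty$ for every $I$ and every $y$ with $y^1\neq0$. In particular it violates the relativistic KMS condition for local observables.
\end{proposition}

\begin{proof}
Take independent complex free fields $\varphi_k$, $k\ge1$, of masses $m_k=k^4$. The observables are the elements of the local von Neumann algebras that are invariant under the gauge group $\prod_kU(1)$. Let $\nu_k(p)=(p^2+m_k^2)^{1/2}$. Let $\omega$ be the gauge invariant quasi-free state with particle and antiparticle densities
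\[
n_k^\pm=\bigl(\e^{\beta(\nu_k\mp\mu_k)}-1\bigr)^{-1},\qquad \mu_k=m_k-k .
\]
It is translation invariant and clustering. It is a $\beta$-KMS state for the time translations composed with a group of gauge transformations, and this dynamics agrees with the time translations on observables.

The state $\omega$ is a Gaussian mixture of coherent states, labelled by stationary random solutions $u_k$ of the Klein-Gordon equations. These satisfy
\[
\mathbb E\bigl(|u_k|^2+|\partial_xu_k|^2+|\partial_tu_k|^2\bigr)\le C\int\nu_k(n_k^++n_k^-)\,\dd p\le Cm_k^2\e^{-\beta k}.
\]
Multiply their Cauchy data by a function in $C_0^\infty$ equal to $1$ on $I$. This does not change the state on the algebra of $I$. The expected squared one-particle norm of the new data is at most $C\sum_km_k^3\e^{-\beta k}<\infty$. So on the algebra of $I$, $\omega$ is a mixture of vector states of the vacuum representation. Thus it is locally normal.

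Let $y^1\ne0$. Choose $h\in C_0^\infty(I)$ with $\int h\ne0$, and put $q_k=k^2\operatorname{sgn}y^1$ and $f_k=(1+\e^{iq_kx})h$. Let $\psi_k^*=\int f_k(x)\varphi_k^*(x)\,\dd x$ and
\[
A_k=\frac1{2\pi}\int_0^{2\pi}\exp\bigl(i(\e^{it}\psi_k+\e^{-it}\psi_k^*)\bigr)\,\dd t .
\]
This is an observable in $I$ of norm at most one.

In the Araki-Woods representation, $\xi=\psi_k\Omega$ and $\xi'=\psi_k^*\Omega$ are one-particle vectors of opposite charge, with norms bounded in $k$. The two-particle component of $A_k\Omega$ is $-\e^{-(\|\xi\|^2+\|\xi'\|^2)/2}a^*(\xi)a^*(\xi')\Omega$. Keeping only the creation of a particle in $\xi'$ and the removal of a particle in $\xi$, we find
\[
\|\e^{-y\cdot K/2}A_k\Omega\|^2\ge c\int|\hat f_k(p)|^2\e^{-y^0\nu_k+y^1p}\frac{\dd p}{\nu_k}\;
\int|\hat f_k(p)|^2\,n_k^+\,\e^{y^0\nu_k-y^1p}\frac{\dd p}{\nu_k} .
\]
Restrict the first integral to a small fixed interval around $q_k$, and the second to one around $0$. For large $k$, on these intervals $|\hat f_k|\ge c$, $\nu_k=m_k+O(1)$ and $n_k^+\ge c\,\e^{-\beta k}$. So the right side is at least $c\,k^{-8}\e^{|y^1|k^2-\beta k}$, which tends to infinity.
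\end{proof}

For the $P(\phi)_2$ model three questions remain open here. We have treated the state $\omega_\beta$ of \cite{GeJ1}, and have not shown that the dynamics has no other KMS states. We have not identified the exact exponential rate in Theorem \ref{sharp} {\it ii)}. Finally, for $n\ge3$ the bound in Theorem \ref{main} {\it ii)} grows with the real separations, and we do not know whether this growth occurs.

\end{document}
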